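\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\red}{/\!\!/}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Lim}{\operatorname*{Lim}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Symplectic and orthogonal central measures]
{Central measures for the infinite symplectic\\ and orthogonal groups over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Through the action of the Hall algebra, every ergodic central measure on the infinite nilpotent triangular matrices of symplectic or orthogonal type over a finite field of odd order determines a Hall-Littlewood positive specialization. We find all ergodic measures above the specializations with finitely many parameters and no Plancherel part. Their number has the form $2^i3^j4^k$, whereas for the general linear group there is only one. It follows that the ergodic measures are also classified above a dense $G_\delta$ subset of the Thoma simplex.
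\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
A probability measure on the infinite nilpotent triangular matrices over $\mathbb{F}_q$ is called central if the probability of a finite corner depends only on its conjugacy class \cite{gor-ker-ver}. For the general linear group, the ergodic central measures correspond to the Hall-Littlewood positive specializations of the algebra of symmetric functions. Their description was conjectured by Kerov \cite{ker} and proved by Matveev \cite{mat}, and the parameters record the growth of the Jordan form \cite{bor,buf-pet}. The study of the analogous problem for the other classical groups was initiated by Cuenca and Olshanski, who constructed large families of measures in the unitary case \cite{cue-ols:groups,cue-ols:mackey,cue-ols:functionals}. Here we treat the symplectic and orthogonal groups, for which we know of no previous classification result.

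Specifically, we show how the ergodic measures above an arbitrary specialization are obtained from those above the specialization with its largest parameter removed. This determines all ergodic measures whose Jordan types stay inside a fat hook. The additional invariants are signs attached to the rows and Witt classes attached to the columns, and most of them merge when parameters coincide. The proof passes to the large-degree limit in the eigenvalue equations for two families of Pieri operators. The idea of removing a parameter by such a limit is due to Matveev \cite{mat}. We combine it with the column removal of Kraft and Procesi \cite{kra-pro} and with parabolic induction, which was used to produce measures for the unitary groups in \cite{cue-ols:mackey}.

For specializations with infinitely many parameters it follows that every sequence of invariants occurs, and that the invariants are complete above a dense $G_\delta$ set. We do not prove their completeness above the remaining specializations. In particular, uniqueness above the Plancherel specialization is left open.

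\section{Central measures and the Hall algebra}\label{sec2}
Let $q$ be odd and $t:=1/q$. By a \emph{module} of type $\epsilon=\pm1$ we mean a finite-dimensional space $V$ over $\mathbb{F}_q$ with a nondegenerate form $\langle v,w\rangle=\epsilon\langle w,v\rangle$ and a nilpotent skew-adjoint operator $X$. Modules are taken up to isomorphism, their direct sums are orthogonal, and $\ell(V):=\dim\ker X$. A submodule is any $X$-stable subspace.

The following facts are classical \cite[Ch.~IV]{spr-ste}. A module is a direct sum of modules $V_i$ whose Jordan blocks all have length $i$. The spaces $M_i:=V_i/XV_i$ carry the nondegenerate forms $\langle v,X^{i-1}w\rangle$ of type $(-1)^{i-1}\epsilon$. Their isometry classes are arbitrary and determine $V$, so direct summands can be cancelled. Up to a bounded factor for each nonzero $M_i$, one has
\begin{equation}\label{aut}
|\Aut V|\asymp q^{\frac12\sum_i\ell_i^2-\frac{\epsilon}{2}\sum_{i\ \mathrm{odd}}\dim M_i},
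\end{equation}
where $\ell_1\geq\ell_2\geq\cdots$ are the columns of the Jordan type.

According to the Witt class of the underlying space, the modules fall into five \emph{towers}: one symplectic and four orthogonal. The \emph{root} $o_\tau$ of a tower $\tau$ is its anisotropic space, with $X=0$. Consider the sum of $o_\tau$ and $n$ hyperbolic planes $\langle e_i,f_i\rangle$. Let $\mathfrak{n}_n$ be the nilradical of the stabilizer of the flag $\langle e_n\rangle\subset\langle e_n,e_{n-1}\rangle\subset\cdots\subset\langle e_n,\ldots,e_1\rangle$ in its Lie algebra. Passing to $e_n^\perp/\langle e_n\rangle$ maps $\mathfrak{n}_n$ onto $\mathfrak{n}_{n-1}$. A probability measure on $\varprojlim\mathfrak{n}_n$ is \emph{central} if the probability of an element of $\mathfrak{n}_n$ depends only on its conjugacy class under the isometry group. It is \emph{ergodic} if it is extreme among the central measures.

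For an isotropic submodule $U\subset V'$ we put $V'\red U:=U^\perp/U$. Let $n_\kappa(V',V)$ count those $U$ of Jordan type $\kappa$ for which $V'\red U\cong V$. Conversely, given a nilpotent operator $A$ of type $\kappa$ on a space $U$, let $\ext_\kappa V$ be the random module $U\oplus V\oplus U^*$ with operator $\operatorname{diag}(A,X,-A^t)+Y$. Here $Y$ is uniform in the nilradical $\mathfrak{u}$ of the stabilizer of $U$. Counting the pairs $(V',U)$ with the aid of Witt's theorem gives
\begin{equation}\label{ext}
\mathbb{P}(\ext_\kappa V\cong V')=n_\kappa(V',V)\,|\Aut\kappa|\,|\Aut V|/|\Aut V'| ,
\end{equation}
where $\Aut\kappa$ is the centralizer of $A$ in $GL(U)$.

The operators
\begin{equation*}
(D_\kappa f)(V):=\sum_{V'}n_\kappa(V',V)f(V')
\end{equation*}
on functions on a tower multiply according to the Hall numbers. Hence $t^{n(\kappa)}P_\kappa\mapsto D_\kappa$ is a representation of the algebra of symmetric functions \cite[III, (3.4)]{mac}. Here $P_\kappa$ is the Hall-Littlewood function with parameter $t$ and $n(\kappa)=\sum_i(i-1)\kappa_i$. The image is generated by either of the two families of Pieri operators
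\begin{equation*}
Q_r:=(1-t)D_{(r)},\qquad E_r:=q^{\binom r2}D_{(1^r)}\qquad(r\geq1),\qquad Q_0=E_0:=1 .
\end{equation*}
By Matveev's theorem \cite{mat}, the characters $\psi$ of this algebra with $\psi(P_\kappa)\geq0$ for all $\kappa$ are precisely those whose values $Q_r[\psi]$, $E_r[\psi]$ on the generators are given by
\begin{subequations}\label{kerov}
\begin{align}
\sum_rQ_r[\psi]z^r&=e^{(1-t)\gamma z}\prod_i\frac{1-t\alpha_iz}{1-\alpha_iz}\prod_j(1+\beta_jz),\\
\sum_rE_r[\psi]z^r&=e^{\gamma z}\prod_i(1+\alpha_iz)\prod_j\frac{1}{(\beta_jz;t)_\infty}.
\end{align}
\end{subequations}
Here $\gamma\geq0$, the sequences $\alpha_1\geq\alpha_2\geq\cdots\geq0$ and $\beta_1\geq\beta_2\geq\cdots\geq0$ are summable, and $(z;t)_k:=\prod_{0\leq i<k}(1-zt^i)$. We call such $\psi$ \emph{specializations}. Those with $E_1[\psi]=1$ form the Thoma simplex $\Omega$. Adding or removing a single parameter $a$ is written $\psi\pm a$. Let
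\begin{equation*}
\cC_\tau(\psi):=\{f:\tau\to[0,\infty)\mid D_\kappa f=t^{n(\kappa)}\psi(P_\kappa)f\ \text{for all}\ \kappa\}.
\end{equation*}
A module $V$ of Witt index $n$ has a number $d(V)\geq1$ of stable maximal isotropic flags. Thus $f(V)\leq E_1[\psi]^nf(o_\tau)$ on $\cC_\tau(\psi)$, and the functions normalized by $f(o_\tau)=1$ form a compact base of this cone.

\begin{proposition}[Ergodic measures as eigenfunctions]\label{eigen:prp}
The ergodic central measures for the tower $\tau$ are in bijection with the extreme rays of the cones $\cC_\tau(\psi)$, $\psi\in\Omega$. For normalized $f$, the probability of the class $V$ equals $d(V)f(V)$.
\end{proposition}

\begin{proof}
Let $B_n$ be the stabilizer of the flag in the isometry group. The class $V$ has $d(V)|B_n|/|\Aut V|$ elements in $\mathfrak{n}_n$, and $|B_{n+1}|=(q-1)|\mathfrak{u}||B_n|$. By Eq.~\eqref{ext}, consistency of the measures on the $\mathfrak{n}_n$ therefore amounts to $D_{(1)}f=f$.

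If $f$ is an extreme nonnegative solution, then $D_\kappa f$ is a solution dominated by $D_{(1)}^{|\kappa|}f=f$, hence a multiple of $f$. The eigenvalues define a point of $\Omega$. Conversely, write a normalized $f\in\cC_\tau(\psi)$ as an average of extreme solutions $f_x\in\cC_\tau(\psi_x)$. Then $\psi(h)$ is the average of $\psi_x(h)$ for every symmetric function $h$. Comparing $h$ with $h^2$ shows that $\psi_x=\psi$ almost surely. So extreme rays of $\cC_\tau(\psi)$ are extreme among all solutions.
\end{proof}

Let $\rho$ be the specialization consisting of a single parameter $a$, and put $\hat\rho(\kappa):=t^{n(\kappa)}\rho(P_\kappa)$. We define
\begin{equation*}
(\Gamma_ag)(V'):=\sum_{\kappa,V}\hat\rho(\kappa)\,\mathbb{P}(\ext_\kappa V\cong V')\,g(V).
\end{equation*}
The nonzero weights are $\hat\rho((p))=a^p$ if $a$ is an $\alpha$-parameter, and $\hat\rho((1^p))=a^pt^{\binom p2}/(t;t)_p$ if it is a $\beta$-parameter. The operator $\Gamma_a$ is unitriangular, so it is invertible.

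\begin{proposition}[Mackey formula]\label{mackey:prp}
For $E(z):=\sum_rE_rz^r$ one has that
\begin{equation*}
E(z)\,\Gamma_a=\Bigl(\sum_rE_r[\rho]z^r\Bigr)^2\,\Gamma_a\,E(z).
\end{equation*}
In particular, a nonzero $g\geq0$ satisfies $\Gamma_ag\in\cC_\tau(\psi)$ if and only if $a$ occurs at least twice in $\psi$ and $g\in\cC_\tau(\psi-2a)$.
\end{proposition}

\begin{proof}
To an isotropic subspace $S\subset U\oplus V\oplus U^*$ attach $S_1=S\cap U$, the image $S_2\subset V$ of $S\cap U^\perp$, and the image $S_3\subset U^*$ of $S$. Let $s_1,s_2,s_3$ be their dimensions. The unipotent group $N$ with Lie algebra $\mathfrak{u}$ preserves the law of the random operator. It is transitive on the subspaces with a given triple, so we may compute with $S=S_1\oplus S_2\oplus S_3$ and multiply by $|N/N_S|$.

The operator can annihilate $S$ only if $AS_1=XS_2=A^tS_3=0$. In that case it preserves $S$ with probability $|\mathfrak{u}_S|/|\mathfrak{u}|=|N_S|/|N|$. Given this event, the operators induced by $Y$ on $S$ and on $S^\perp/S$ are independent and uniform in the corresponding nilradicals. The former vanishes with probability $t^{s_1s_2+s_1s_3+s_2s_3}$. The latter makes $S^\perp/S$ a uniform extension of $V\red S_2$ by $(U\cap S_3^\perp)/S_1$. Since $\binom{s_1+s_2+s_3}{2}=\sum_i\binom{s_i}2+\sum_{i<j}s_is_j$ and $\hat\rho$ is a character of the Hall algebra, summation over $\kappa$ yields the identity.

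If $\Gamma_ag\in\cC_\tau(\psi)$, then $g$ is therefore a joint eigenfunction. Its eigenvalues are nonnegative, so they form a specialization $\psi'$ with $\psi=\psi'+2a$. The converse is clear.
\end{proof}

\section{Long rows and long columns}\label{sec3}
Let $\cO:=\mathbb{F}_q[[x]]$ act on a module through $X$. Let $\mathbb{K}:=\mathbb{F}_q((x))$, with the involution $\bar x=-x$. The form
\begin{equation*}
h(v,w):=\sum_{k\geq0}\langle X^kv,w\rangle x^{-k-1}\in\mathbb{K}/\cO
\end{equation*}
is sesquilinear, and $h(w,v)=-\epsilon\overline{h(v,w)}$. The nonzero elements of $\mathbb{K}^\epsilon:=\{c\mid\bar c=-\epsilon c\}$ have valuation congruent to $\nu:=(1+\epsilon)/2$ modulo $2$. Modulo the norms $\lambda\bar\lambda$ they fall into two classes, which we call \emph{signs}. If $c$ has sign $\sigma$, then $\sigma^*$ denotes the sign of $-c$. We write $R^\sigma_y$ for the single block of length $y$ with a generator $v_0$ such that $h(v_0,v_0)$ has valuation $-y$ and sign $\sigma$.

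Following \cite{kra-pro}, let $V^-:=XV$ with the form $(Xv,Xw):=\epsilon\langle v,Xw\rangle$. This is a module of type $-\epsilon$, whose Jordan type is that of $V$ without the first column. A module $V$ is determined by $V^-$, its tower and its dimension.

Fix a tower $\tau$. The following two cases will be treated in parallel.

\emph{Rows.} The letter $a$ denotes an $\alpha$-parameter, $A_r:=Q_r$, $b_0:=1$ and $b_k:=1-t$ for $k\geq1$. A \emph{remainder} is a pair $\xi=(\sigma,W)$ such that
\begin{equation*}
V_{\xi,y}:=R_y^\sigma\oplus W\in\tau .\qquad\text{We put}\quad\omega_{\xi,y}:=q^{\dim W/2}.
\end{equation*}

\emph{Columns.} The letter $a$ denotes a $\beta$-parameter, $A_r:=E_r$ and $b_k:=1/(t;t)_k$. A \emph{remainder} is a module $\xi=W$ of type $-\epsilon$, and $V_{\xi,y}\in\tau$ is defined by
\begin{equation*}
V_{\xi,y}^-=W,\quad\ell(V_{\xi,y})=y .\qquad\text{We put}\quad\omega_{\xi,y}=\omega(y):=q^{y(y-1-\epsilon)/4}.
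\end{equation*}

In both cases $|\xi|:=\dim W$, the index $y$ runs through the large integers of one parity, and $\dim V_{\xi,y}=y+|\xi|$. The factor contributed by $a$ to the generating series \eqref{kerov} of the $A_r$ is $\sum_kb_ka^kz^k$.

The remainders form a disjoint union $\tau'$ of towers, called \emph{branches}. For rows there are two branches. For columns there are four if $\tau$ is symplectic and one if $\tau$ is orthogonal. Repeating the construction inside a branch produces \emph{second remainders}. Exactly one of their branches is called \emph{resonant}: for rows it is the one of sign $\sigma^*$, and for columns it is the tower $\tau$.

Let $A_r(V,V')$ denote the matrix entries of $A_r$, so $2r=\dim V'-\dim V$. We call $V'$ \emph{$L$-large} if its second row (respectively column) has length at least $L$.

\begin{proposition}[Asymptotics of the Pieri operators]\label{pieri:prp}
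The following statements hold for rows and for columns.
\begin{enumerate}
\item[(i)] The limit $\Theta(V,\xi):=\lim_{y\to\infty}A_r(V,V_{\xi,y})/\omega_{\xi,y}$ exists. Every branch contains some $\xi$ with $\Theta(o_\tau,\xi)>0$.

\item[(ii)] For fixed $r$, $\xi$ and large $y$, the operator $A_r$ connects $V_{\xi,y}$ only with modules $V_{\xi',y'}$ such that $\bigl||\xi'|-|\xi|\bigr|\leq2r$, and
\begin{equation*}
\lim_{y\to\infty}\omega_{\xi,y}A_r(V_{\xi,y},V_{\xi',y'})/\omega_{\xi',y'}=\sum_{0\leq s\leq r}b_{r-s}A_s(\xi,\xi').
\end{equation*}

\item[(iii)] If $d\geq1$ and $s\leq y/2-|\xi|-d-1$, then $\omega_{\xi,y}\Theta(V_{\xi,y},\xi')\geq b_dA_s(\xi,\xi')$.

\item[(iv)] Fix $\xi$, and let $y_1$ be the least admissible index with $y_1\geq y/2$. For large $y$ and all $\xi'$ on other branches with $|\xi'|<y/4$,
\begin{equation*}
\omega_{\xi,y}\Theta(V_{\xi,y},\xi')\leq Ct^{y/4}\omega_{\xi,y_1}\Theta(V_{\xi,y_1},\xi').
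\end{equation*}

\item[(v)] Fix $V$ and let $L$ be large. Every $L$-large $V'$ with $A_r(V,V')\neq0$ has a \emph{core} $(M,Z)$, defined in the proof, with $\dim(M\oplus Z)\leq\dim V$. Here $M$ is anisotropic, and $M=0$ except possibly for orthogonal columns. For all $L$-large $V'$ with such a core,
\begin{equation*}
A_r(V,V')=A_{r+p}(M\oplus Z,V')\bigl(a^{-p}(\Gamma_a\delta_Z)(V\ominus M)+o(1)\bigr)
\end{equation*}
uniformly as $L\to\infty$, where $2p=\dim V-\dim(M\oplus Z)$. The first term in parentheses is read as zero unless $M$ is a direct summand of $V$.

\item[(vi)] For fixed $V$, all but finitely many $\xi$ with $\Theta(V,\xi)\neq0$ have the form $V_{\zeta,y}$, with $\zeta$ in a finite set of second remainders. One has $\Theta(V,V_{\zeta,y})=O(\omega_{\zeta,y})$, which improves to $O(t^{y/2}\omega_{\zeta,y})$ if $\zeta$ is not resonant. If $\zeta$ is resonant with underlying module $Z$, then $\Theta(Z,V_{\zeta,y})\asymp\omega_{\zeta,y}$.
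\end{enumerate}
\end{proposition}

\begin{proof}[Proof for rows]
We use the following observation. Let $S\subset Y\oplus Z$ be a submodule killed by $x^e$, where all blocks of $Y$ have length at least $2e$. The projection of $S$ to $Y$ is isotropic, so the projection to $Z$ preserves the form. Hence
\begin{equation}\label{cancel}
\dim Z=\dim S/(S\cap S^\perp)\quad\Longrightarrow\quad Z\cong S/(S\cap S^\perp).
\end{equation}

For $0\neq c\in\mathbb{K}^\epsilon$ and $w\in W$ with $h(w,w)=-c$ in $\mathbb{K}/\cO$, put
\begin{equation*}
W\langle c,w\rangle:=\{(\eta,w')\in\mathbb{K}\oplus W\mid\eta c+h(w',w)=0\ \text{in}\ \mathbb{K}/\cO\}\big/\cO(1,w),
\end{equation*}
with the form $\eta_1\bar\eta_2c+h(w_1',w_2')$. For large $r$, a cyclic submodule of length $r$ in $R^\sigma_y\oplus W$ has a unique generator of the form $(x^{y-r}v_0,w)$. Let $c:=(x\bar x)^{y-r}h(v_0,v_0)$, using a fixed lift to $\mathbb{K}^\epsilon$. The submodule is isotropic precisely when $h(w,w)=-c$. In that case $\eta\mapsto\eta x^{y-r}v_0$ identifies the reduction with $W\langle c,w\rangle$. So the sequence in (i) is eventually constant, and
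\begin{equation}\label{theta-row}
\Theta(V,(\sigma,W))=(1-t)q^{-\dim W/2}\,\#\{w\mid h(w,w)=-c,\ W\langle c,w\rangle\cong V\},
\end{equation}
where $c$ has sign $\sigma$ and valuation $\dim V-\dim W$. The second claim in (i) follows from (vi) with $Z=o_\tau$.

For (ii), let $U\subset R^\sigma_{y'}\oplus W'$ be cyclic and isotropic of fixed length $r$, with $y'$ large. Its projection $U_1\subset W'$ is isotropic, say of length $s$. After reduction by $U\cap R_{y'}^\sigma$, the submodule $U$ becomes the graph of a map $U_1\to R^\sigma_{y'-2(r-s)}$. This map extends to $W'$ with isotropic image, and the graph of the extension is a summand isometric to $W'$. The full reduction is thus $R^\sigma_{y'-2(r-s)}\oplus(W'\red U_1)$. The number of $U$ above a given $U_1$ is $q^r$ if $s=r$, and it is the number of generators of $U_1$ if $s<r$. This gives the limit in (ii). The bound on $|\xi'|$ holds because reduction by $U$ shortens the longest block by between $0$ and $2r$.

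Suppose next that $\cO w\subset W$ is isotropic of length $s$, that $x^e$ kills $W\red\cO w$, and that $\val c>2e$. Then
\begin{equation}\label{split}
W\langle c,w\rangle\cong R^\sigma_{\val c+2s}\oplus(W\red\cO w).
\end{equation}
Indeed, choose $w_1$ with $h(w_1,w)=x^{-s}$. Since $x^{2s+e}W=0$, the element $(-x^{-s}/c,w_1)$ generates a block $R^\sigma_{\val c+2s}$. The complement is identified by applying Eq.~\eqref{cancel} to the image of $(\cO w)^\perp$, which is killed by $x^{s+e}$. Inserting Eq.~\eqref{split} into Eq.~\eqref{theta-row} yields (iii). In the situation of (iv) one has $\val c>3y/4>2|\xi'|$, so Eq.~\eqref{split} applies to every admissible $w$. The long block then has the wrong sign, and the left-hand side vanishes.

Statement (v) is Eq.~\eqref{two-rows} of Appendix~\ref{appA}. Here $Z$ is obtained from $V'$ by deleting the two longest blocks, and there is no error term.

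A module with $A_r(V,V')\neq0$ has at most $\ell(V)+2$ blocks. So by (v) it suffices to prove (vi) for $V=Z$ and $W=R_y^{\sigma'}\oplus Z$ with $y$ large. Then $\val c=-y$, and $h(w,w)=-c$ means that $w$ generates a block $R_y^{\sigma^*}$. This requires $\sigma'=\sigma^*$, and it implies $W\langle c,w\rangle\cong Z$. The nonempty fibres of the norm map on $(\cO/x^y\cO)^\times$ have $2q^{\lfloor y/2\rfloor}$ elements. Hence there are $2q^{\lfloor y/2\rfloor}|Z|$ such $w$, which proves (vi).
\end{proof}

\begin{proof}[Proof for columns]
Let $W':=V'^-$, and let $K$ be the kernel of $X$ on $W'$. The form of $V'$ restricted to $\ker X$ has radical $K$ and quotient $M_1$. Write $M$ for the anisotropic part of $M_1$, $\mu$ for its dimension, and $n$ for the Witt index of $M_1$. Put $Z:=W'^-$, which is isomorphic to $XV'/K$ with the form induced from $V'$. The core of $V'$ is $(M,Z)$. Note that $M$ depends only on $\tau$ and $W'$, and that $M=0$ if and only if $Z\in\tau$.

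Let $U\subset\ker X$ be isotropic of dimension $r$. Put $S:=U\cap K$, $s:=\dim S$ and $k:=r-s$. The image of $U$ in $M_1$ is isotropic of dimension $k$, and it has $q^{k(\dim K-s)}$ lifts for given $S$. With $d:=n-k\geq0$, the number of possible images is \cite[Lem.~9.4.1]{bro-coh-neu}
\begin{equation*}
N_k=q^{k(\dim M_1-k)-k(k+\epsilon)/2}\,\theta_{d,k},\qquad
\theta_{d,k}:=\frac{(t;t)_{d+k}\,(-t^{d+\mu'};t)_k}{(t;t)_d\,(t;t)_k},
\end{equation*}
where $\mu'=\mu$ if $\epsilon=1$ and $\mu'=1$ if $\epsilon=-1$.

The space $XU^\perp$ is the orthogonal complement $S^\perp$ of $S$ in $W'$. So $V=V'\red U$ satisfies $V^-\cong S^\perp/(S\cap S^\perp)$. If $\varrho$ is the rank of the form of $W'$ on $S$, it follows that $\ell(V)+\varrho=\ell(V')-2k$. Collecting the powers of $q$ we find
\begin{equation}\label{column}
\frac{E_r(V,V')}{\omega(\ell(V'))}=\sum_S\frac{q^{\binom s2}\,\theta_{d,r-s}}{\omega(\ell(V)+\varrho)},\qquad 2d=\ell(V)+\varrho-\dim K-\mu .
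\end{equation}
The sum runs over the $S\subset K$ with $S^\perp/(S\cap S^\perp)\cong V^-$, $s\leq r$ and $d\geq0$.

The numbers $\theta_{d,k}$ lie between $1$ and a constant. They tend to $b_k$ as $d\to\infty$, and to a limit that is at least $b_d$ as $k\to\infty$. Moreover
\begin{equation*}
\omega(y)/\omega(y+\varrho)=t^{\varrho(2y+\varrho-1-\epsilon)/4}.
\end{equation*}
This gives the limit in (i). Taking for $W'$ the root of a branch and $S=W'$ shows that $\Theta(o_\tau,W')>0$. The terms with $\varrho=0$ give (ii) and (iii), since the other terms tend to zero in (ii). In (iv) only terms with $\varrho\geq1$ occur, and each of them is also present for $y_1$. This proves (iv).

For (v), note that $r+p=n+\dim K$ and $E_{r+p}(M\oplus Z,V')=q^{\binom{r+p}2}N_n$. The codimension of $S$ in $K$ is $p-d$, and $N_{n-d}\leq Cq^{dn}N_n$. So the number of $U$ with given $d$ is at most $CN_nq^{p(r+p)}t^{d\dim K}$, and only $d=0$ matters as $L\to\infty$. For $d=0$ the number of $U$, multiplied by $q^{\binom r2}$, is
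\begin{equation*}
E_{r+p}(M\oplus Z,V')\bigl(t^{\binom p2}/(t;t)_p+o(1)\bigr).
\end{equation*}
The reduction is $M\oplus(V''\red S)$, where $V''$ is the sum of the blocks of $V'$ of length at least $2$.

It remains to see that $V''\red S$ converges in law to $\ext_{(1^p)}Z$ for uniform $S$ of codimension $p$. The module $V''=K\oplus Z\oplus K^*$ is an extension of $Z$, described by a map $C:K^*\to Z$ and a form $B$ on $K^*$. The extension $V''\red S$ is described by their restrictions to the annihilator of $S$. We may write $K^*=M_2\oplus K_3$, orthogonally for $B$, in such a way that $B$ is nondegenerate on $M_2$, $C$ vanishes on $M_2$, and $C$ induces an isomorphism $K_3\to Z/XZ$. On $p$ independent uniform vectors the values of $C$ are therefore uniform modulo $XZ$. Their Gram matrix is asymptotically uniform and independent of these values as $\dim M_2\to\infty$, because its nontrivial Fourier coefficients are $O(t^{\dim M_2/2})$. Finally, a change of splitting alters $C$ by an arbitrary map into $XZ$ while translating $B$. This proves (v).

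By (v), it suffices to prove (vi) for $V=M\oplus Z$. Then $S=K$ and $d=0$ in Eq.~\eqref{column}. With $y=\dim K$ this gives
\begin{equation*}
\Theta(M\oplus Z,W')\asymp q^{\binom y2}/\omega(y+\mu)\asymp t^{\mu y/2}q^{y(y-1+\epsilon)/4}.
\end{equation*}
The last factor is $\omega_{\zeta,y}$, since $W'$ has type $-\epsilon$.
\end{proof}

The next statement, which is particular to rows, is responsible for the merging of signs when three parameters coincide.

\begin{proposition}[Change of sign]\label{sign:prp}
Let $\sigma_2\neq\sigma_1^*$. For every sign $\sigma$ and every module $Z'$ there is a module $Z$ such that $\Theta\bigl(R_y^\sigma\oplus Z,(\sigma_1,R_y^{\sigma_2}\oplus Z')\bigr)$ stays bounded away from zero as $y\to\infty$.
\end{proposition}

\begin{proof}
Take $c$ of sign $\sigma_1$ and valuation $\nu$ in Eq.~\eqref{theta-row}. Let $v_0$ generate $R_y^{\sigma_2}$, lift $h(v_0,v_0)$ to $c_2\in\mathbb{K}^\epsilon$, and let $w=\lambda v_0$ with $\lambda=\lambda_0x^{(y+\nu)/2}+\cdots$. The element $v:=(-\bar\lambda c_2/c,v_0)$ of $R^{\sigma_2}_y\langle c,w\rangle$ satisfies
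\begin{equation*}
h(v,v)=c_2(1+\lambda\bar\lambda c_2/c).
\end{equation*}
The second factor has residue $1+\delta\lambda_0^2$, where $-\delta$ is a nonsquare because $\sigma_2\neq\sigma_1^*$. This residue is $1$ for $\lambda_0=0$. It also takes a nonsquare value, since an anisotropic plane has $(q+1)/2\geq2$ lines of each square class. So $h(v,v)$ has sign $\sigma$ for at least $q^{(y-\nu)/2-1}$ choices of $w$.

The module $R^{\sigma_2}_y\langle c,w\rangle$ has dimension $y+\nu$, and an orthogonal module cannot be a single block of even length. Hence it equals $R_y^\sigma\oplus Z_0$ with $\dim Z_0=\nu$, where $Z_0$ is determined by the Witt class. Take $Z=Z_0\oplus Z'$.
\end{proof}

\section{Classification}\label{sec4}
Let $a>0$ be the largest $\alpha$-parameter (respectively $\beta$-parameter) of $\psi$, and let $m$ be its multiplicity. By Eq.~\eqref{kerov} there is a constant $c_\psi>0$ such that
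\begin{equation}\label{growth}
A_r[\psi]\sim w(r):=c_\psi r^{m-1}a^r\sim b_\infty\sum_{s\leq r}a^{r-s}A_s[\psi-a],\qquad b_\infty:=\lim_kb_k .
\end{equation}
By Proposition~\ref{pieri:prp}(iii), every $\xi$ admits some $V$ with $\Theta(V,\xi)>0$. For any specialization $\psi'$ and $f\in\cC_\tau(\psi')$, the eigenvalue equation at this $V$ gives
\begin{equation}\label{apriori}
\omega_{\xi,y}f(V_{\xi,y})\leq CA_r[\psi']f(V),\qquad 2r=y+|\xi|-\dim V,
\end{equation}
for large $y$. Fix a positive shift-invariant extension $\Lim$ of the limit to bounded sequences. For $f\in\cC_\tau(\psi)$ and $g:\tau'\to[0,\infty)$ we define
\begin{subequations}
\begin{align}
(Jf)(\xi)&:=\Lim_y\ \omega_{\xi,y}f(V_{\xi,y})/w(y/2),\\
(\Phi_ag)(V)&:=\sum_{\xi\in\tau'}a^{(\dim V-|\xi|)/2}\,\Theta(V,\xi)\,g(\xi)\ \in[0,\infty].
\end{align}
\end{subequations}
For a union of towers, $\cC$ denotes the direct sum of their cones. The labels (i)--(vi) below refer to Proposition~\ref{pieri:prp}.

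\begin{proposition}[Decomposition]\label{decomposition:prp}
Every $f\in\cC_\tau(\psi)$ has the form
\begin{equation}\label{decomposition}
f=\Phi_aJf+\Gamma_ag_0,\qquad Jf\in\cC_{\tau'}(\psi-a),\quad g_0\in\cC_\tau(\psi-2a),
\end{equation}
where $g_0=0$ if $m=1$. If $g\in\cC_{\tau'}(\psi-a)$ and $\Phi_ag$ is finite, then $\Phi_ag\in\cC_\tau(\psi)$ and $J\Phi_ag=g$.
\end{proposition}

\begin{proof}
Put $A_r':=\sum_sb_{r-s}a^{r-s}A_s$, acting on $\tau'$. Applying (ii) to the eigenvalue equation at $V_{\xi,y}$ gives $A_r'Jf=A_r[\psi]Jf$. This says that $Jf\in\cC_{\tau'}(\psi-a)$.

For finitely supported $g$, let $G(V_{\xi,y}):=a^{y/2}g(\xi)/\omega_{\xi,y}$ for large $y$, and $G:=0$ elsewhere. Then $\Phi_ag=\lim_ra^{-r}A_rG$ by (i). Since $A_r$ and $A_s$ commute, (ii) yields $A_s\Phi_ag=\Phi_aA_s'g$. This extends to all $g\geq0$ by monotone convergence. So $\Phi_ag\in\cC_\tau(\psi)$ whenever $g\in\cC_{\tau'}(\psi-a)$ and $\Phi_ag$ is finite.

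We now apply $\Lim_r$ to the identity $f(V)=\sum_{V'}A_r(V,V')f(V')/A_r[\psi]$. The modules $V'$ that are not $L$-large have their remainders in a finite set. Their contribution increases to $(\Phi_aJf)(V)$ as $L\to\infty$. For the others, put
\begin{equation*}
g_M(Z):=\lim_{L\to\infty}\Lim_r\sum_{V'}A_r(M\oplus Z,V')f(V')/A_r[\psi]\ \leq f(M\oplus Z),
\end{equation*}
where the sum runs over the $L$-large $V'$ with core $(M,Z)$. By (v),
\begin{equation*}
f(V)=(\Phi_aJf)(V)+\sum_M(\Gamma_ag_M)(V\ominus M).
\end{equation*}

Suppose that $g_M(Z)>0$ for some $M\neq0$, so that we are dealing with orthogonal columns. Let $H$ be the hyperbolic plane with $X=0$. Then $\mathbb{P}(\ext_{(1^p)}Z\cong Z\oplus H^p)\geq t^{p\ell(Z)+\binom p2}$. For $V=M\oplus Z\oplus H^p$ it follows that $\omega(\ell(V))f(V)\geq c\,(aq^{\dim M})^p$ with $c>0$. This contradicts Eqs.~\eqref{growth} and \eqref{apriori}. Hence only $M=0$ contributes, and Proposition~\ref{mackey:prp} completes the proof of Eq.~\eqref{decomposition}.

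Finally, let $\Phi_ag$ be finite. By (iii),
\begin{equation*}
\omega_{\xi,y}(\Phi_ag)(V_{\xi,y})\geq b_d\,g(\xi)\sum_{s\leq y/2-|\xi|-d-1}a^{y/2-s}A_s[\psi-a].
\end{equation*}
Using Eq.~\eqref{growth} and letting $d\to\infty$, we obtain $J\Phi_ag\geq g$. On the other hand, $\Phi_aJ\Phi_ag\leq\Phi_ag$ by Eq.~\eqref{decomposition}. Since every $\xi$ has $\Theta(V,\xi)>0$ for some $V$, equality follows.
\end{proof}

It remains to decide when $\Phi_ag$ is finite. Let $\tau''$ denote the union of the nonresonant branches of second remainders. It consists of two towers for rows, of three for orthogonal columns, and of none for symplectic columns.

\begin{theorem}[Removal of the largest parameter]\label{removal:thm}
For an arbitrary specialization $\psi$, the following map is a linear bijection onto $\cC_\tau(\psi)$:
\begin{align*}
&g\mapsto\Phi_ag&&\text{on}\ \ \cC_{\tau'}(\psi-a)&&\text{if}\ m=1,\\
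&(g_0,g)\mapsto\Gamma_ag_0+\Phi_a\Phi_ag&&\text{on}\ \ \cC_\tau(\psi-2a)\oplus\cC_{\tau''}(\psi-2a)&&\text{if}\ m=2,\\
&g_0\mapsto\Gamma_ag_0&&\text{on}\ \ \cC_\tau(\psi-2a)&&\text{if}\ m\geq3 .
\end{align*}
\end{theorem}

\begin{proof}
Let $g\in\cC_{\tau'}(\psi-a)$. By (vi) and Eq.~\eqref{apriori}, $\Phi_ag$ is finite if and only if
\begin{equation}\label{criterion}
\sum_ya^{-y/2}\omega_{\zeta,y}\,g(V_{\zeta,y})<\infty\quad\text{for all resonant}\ \zeta .
\end{equation}
Moreover, Eq.~\eqref{ext} gives $(\Gamma_a\delta_V)(V')=(aq)^pA_p(V,V')|\Aut V|/|\Aut V'|$, while $|\Aut V_{\xi,y}|\asymp q^{y/2}\omega_{\xi,y}^2$ by Eq.~\eqref{aut}. Hence, for fixed $V$ and $\xi$,
\begin{equation}\label{gamma}
\omega_{\xi,y}(\Gamma_a\delta_V)(V_{\xi,y})\asymp a^{y/2}A_p(V,V_{\xi,y})/\omega_{\xi,y}=a^{y/2}\bigl(\Theta(V,\xi)+o(1)\bigr).
\end{equation}

\emph{The case $m=1$.} The series \eqref{criterion} converge geometrically by Eq.~\eqref{apriori}. So Proposition~\ref{decomposition:prp} gives the result.

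\emph{The case $m=2$.} By the previous case we may write $g=\Phi_ag'$ with $g'=Jg$. If $g'$ does not vanish on the resonant branches, then \eqref{criterion} fails by the definition of $J$.

Suppose that $g'$ is supported on $\tau''$, and let $\zeta$ be resonant. Choose $a'<a$ larger than all parameters of the same kind in $\psi-2a$. Split the sum defining $\omega_{\zeta,y}(\Phi_ag')(V_{\zeta,y})$ according to the size of the summation variable $\zeta'$. The terms with $|\zeta'|\geq y/4$ are at most $C(a/a')^{3y/8}$ times the corresponding terms for $\Phi_{a'}g'$, whose total is $O(a'^{\,y/2})$ by Eq.~\eqref{apriori}. The terms with $|\zeta'|<y/4$ contribute $O(t^{y/4}a^{y/2})$ by (iv) and Eq.~\eqref{apriori}. Thus \eqref{criterion} holds.

By Proposition~\ref{decomposition:prp}, the stated map is therefore well defined and onto. It is injective once we know that $J\Gamma_ag_0=0$. In $\omega_{\xi,y}(\Gamma_ag_0)(V_{\xi,y})$, the modules $V$ with $\dim V<D$ contribute $O(a^{y/2})$ by Eq.~\eqref{gamma}. Comparison with $\Gamma_{a'}g_0$ and Eq.~\eqref{apriori} bounds the remaining terms by $Cya^{y/2}(a'/a)^{D/2}$, with $C$ independent of $D$. As $w(y/2)\asymp ya^{y/2}$, the claim follows upon letting $D\to\infty$.

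\emph{The case $m\geq3$.} We show by induction on $m$ that \eqref{criterion} fails for every $g\neq0$. This forces $J=0$ on $\cC_\tau(\psi)$, which is what is needed. We may assume that $g$ lives on a single branch, and we decompose it as $g=\Phi_aJg+\Gamma_ag_0$.

If $g_0\neq0$, then $g_0$ is positive at the root, and \eqref{criterion} fails by (i) and Eq.~\eqref{gamma}. It also fails if $Jg$ does not vanish on the resonant branch. In the remaining situation $g=\Phi_aJg$, where $Jg\neq0$ is supported on nonresonant branches. By induction this requires $m=3$.

For columns this situation does not occur. If $\tau$ is symplectic there are no nonresonant branches. If $\tau$ is orthogonal, then $g$ lives on the symplectic tower, where $Jg=0$ by the case $m=2$.

For rows, the case $m=2$ shows that $g=\Phi_ag'$, where $g'$ lives on a branch of sign $\sigma_1$ and $(Jg')(\sigma_2,Z')>0$ for some $Z'$ and $\sigma_2\neq\sigma_1^*$. Proposition~\ref{sign:prp} gives $g(R_y^\sigma\oplus Z)\geq c\,g'(\sigma_1,R_y^{\sigma_2}\oplus Z')$ with $c>0$, for either sign $\sigma$ and a suitable $Z$. Choosing the resonant sign, we see that the terms in \eqref{criterion} do not tend to zero.
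\end{proof}

By iteration we can remove all $m$ copies of $a$. This expresses $\cC_\tau(\psi)$ as a direct sum of cones belonging to $\psi-ma$. For rows there are two summands if $m$ is odd and three if $m$ is even, all of type $\epsilon$. For columns there is one summand for each tower of type $(-1)^m\epsilon$. We refer to the choice of a summand as a \emph{mark}.

Call $\psi$ \emph{finite} if $\gamma=0$ and only finitely many $\alpha_i$, $\beta_j$ are nonzero. Since $\cC_\tau(0)$ is the ray spanned by $\delta_{o_\tau}$, Proposition~\ref{eigen:prp} and Theorem~\ref{removal:thm} now yield our main result.

\begin{theorem}[Classification]\label{classification:thm}
Let $\tau$ be a tower of type $\epsilon$, and let $\psi\in\Omega$ be finite. Denote by $i$ and $j$ the numbers of distinct positive $\alpha$-parameters of odd and of even multiplicity, respectively, and put
\begin{equation*}
k:=\#\{n\geq1\mid\beta_n>\beta_{n+1},\ (-1)^n=\epsilon\}.
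\end{equation*}
Then there are exactly $2^i3^j4^k$ ergodic central measures above $\psi$, one for each choice of marks. Up to normalization, they are obtained by applying the maps of Theorem~\ref{removal:thm} successively to the delta function at a root.
\end{theorem}

\begin{remark}
Theorem~\ref{classification:thm} covers precisely the ergodic measures whose Jordan types stay in a fat hook, that is, have at most $N$ blocks longer than $N$ for some fixed $N$. Indeed, the $\kappa$ with $\psi(P_\kappa)>0$ lie in a fat hook if $\psi$ is finite, and they exhaust all partitions otherwise. They are the types of the maximal isotropic submodules $U$ of the modules $V$ in the support of $f$, and such a $V$ has a filtration with factors $U$, $o_\tau$ and $U^*$.
\end{remark}

\begin{remark}
For the symplectic group and a single $\alpha$-parameter, the two measures are carried by the two regular nilpotent classes. For a single $\beta$-parameter, the four measures are carried by the matrices for which the quadratic form $\langle v,Xv\rangle$ eventually has a fixed anisotropic nondegenerate quotient. There is one such quotient of dimension $0$, there are two of dimension $1$, and there is one of dimension $2$.
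\end{remark}

\section{Infinitely many parameters}\label{sec5}
For arbitrary $\psi\in\Omega$, we remove alternately all copies of the largest $\alpha$-parameter and of the largest $\beta$-parameter, skipping a turn when none is left. By Theorem~\ref{removal:thm}, every ergodic measure above $\psi$ thus acquires a finite or infinite sequence of marks. We endow $\Omega$ with the usual topology of coordinatewise convergence of the $\alpha_i$ and $\beta_j$, in which the values of $\psi$ are continuous.

\begin{theorem}[Existence and generic uniqueness]\label{generic:thm}
For every $\psi\in\Omega$, every sequence of marks belongs to at least one ergodic central measure. For all $\psi$ in a dense $G_\delta$ subset of $\Omega$, it belongs to exactly one.
\end{theorem}

\begin{proof}
The finite specializations are dense, so by compactness all cones $\cC_\tau(\psi)$ are nonzero. The convergence estimates in the proof of Theorem~\ref{removal:thm} are uniform on the normalized bases, so the maps of that theorem are continuous for pointwise convergence. Hence the normalized functions with prescribed first $n$ marks form a nonempty compact face of the base of $\cC_\tau(\psi)$. The intersection of a nested sequence of such faces is a nonempty compact face, and it contains an extreme point.

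Now let $\psi_0\in\Omega$ be finite, with exactly $n$ positive parameters of each kind, all simple. As $\psi\to\psi_0$, the specialization $\psi'$ left after $2n$ steps satisfies $E_1[\psi']\to0$. So the bases of its cones shrink to the delta functions at the roots.

The function $\Phi_ag$ is jointly continuous in $a$ and the normalized $g$, as long as the specialization of $g$ has $E_1\leq1$ and its parameters of the same kind stay below $a$ by a fixed margin. Indeed, Cauchy's estimate for Eq.~\eqref{kerov} then makes the bound \eqref{apriori} uniform, and by (vi) the series converges uniformly.

Fix a metric for pointwise convergence. It follows that all faces of stage $2n$ have diameter less than $1/n$ for $\psi$ in an open neighbourhood of $\psi_0$. The union of these neighbourhoods over all such $\psi_0$ with $n\geq N$ is open and dense. On the intersection over $N$, each sequence of marks determines a single point.
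\end{proof}

\appendix

\section{Pieri coefficients for two long blocks}\label{appA}
Fix $V$, let $L$ be sufficiently large, and suppose that $V'$ has two blocks of length at least $L$. We show that $n_{(r)}(V',V)\neq0$ implies $V'=Y\oplus Z$, where $Y$ consists of two such blocks and $\dim Z\leq\dim V$. We also show that for every $V'$ of this form
\begin{equation}\label{two-rows}
n_{(r)}(V',V)=n_{(r+p)}(V',Z)\,\mathbb{P}(\ext_{(p)}Z\cong V),\qquad2p=\dim V-\dim Z .
\end{equation}

Consider quadruples $(V',U,\iota,z)$ in which $U\subset V'$ is cyclic and isotropic of length $r$, the map $\iota:V'\red U\to V$ is an isomorphism, and $z\in V'$ generates $V'/U^\perp$. To these we attach
\begin{equation*}
u:=\iota(x^rz)\in V,\qquad c:=(x\bar x)^rh(z,z)\in\mathbb{K}^\epsilon\bmod x^{2r}\cO,
\end{equation*}
so that $c\equiv h(u,u)$ modulo $\cO$.

The pair $(u,c)$ determines the quadruple up to a unique isomorphism. Indeed, let $F$ be the span of $z,\ldots,X^{r-1}z$. Then $V'$ is the sum of the three spaces $F$, $U^\perp\cap F^\perp\cong V$ and $U\cong F^*$. The form and the vector $X^rz$ are read off from $u$ and $c$, and the rest of $X$ follows by skew-adjointness. A given $V'$ therefore accounts for
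\begin{equation}\label{pairs}
n_{(r)}(V',V)\,|\Aut V|\,(1-t)|V'|/|\Aut V'|
\end{equation}
pairs. By Eq.~\eqref{ext} these numbers add up to $q^r|V|$, so every pair occurs. Let $Y(r,c)$ denote the module obtained for $V=0$.

Choose $e\geq1$ with $x^eV=0$, and set $\val c:=2r$ if $c=0$. The order of $z$ is at least $2r-\val c$, so the second block of $V'$ has length at most $\dim V+\val c$. For large $L$ we may thus assume that $r\geq5e$ and $\val c\geq5e$. Then $\cO u$ is isotropic, of some length $p\leq e$. We claim that
\begin{equation}\label{claim}
V'\cong Y\bigl(r+p,(x\bar x)^pc\bigr)\oplus(V\red\cO u).
\end{equation}

Note that $h(\cdot,z)$ maps $U$ isomorphically onto $x^{-r}\cO/\cO$, and that it maps $U^\perp$ onto $x^{-r-p}\cO/\cO$. Pick $v_1\in U^\perp$ with $h(v_1,z)=x^{-r-p}$. Lift $h(v_1,v_1)$ to $\delta\in\mathbb{K}^\epsilon\cap x^{-e}\cO$, and put
\begin{equation*}
v:=v_1-\tfrac12\,\bar x^{\,r+p}\,\bar\delta\,z .
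\end{equation*}
Then $h(v,v)=0$, the pairing $h(v,z)$ has valuation $-r-p$, and $x^{2e}v\in U$. Hence $\cO v$ is isotropic of length $r+p$, and $z$ generates $V'/(\cO v)^\perp$. The element $x^{r+p}z\in U$ pairs with $z$ to valuation at least $p-r+\val c$. It therefore lies in $\cO x^{2e}v$, and $z$ has order at most $\max(r+p,2r-\val c)\leq2r-4e$.

It follows that $Y:=\cO z+\cO v$ is a direct summand isomorphic to $Y(r+p,(x\bar x)^pc)$, and that both of its blocks have length at least $4e$. The submodule $U^\perp\cap(\cO z)^\perp$ is mapped isometrically onto $(\cO u)^\perp\subset V$. So Eq.~\eqref{cancel} gives $Y^\perp\cong V\red\cO u$, which proves Eq.~\eqref{claim}.

By Eq.~\eqref{claim}, a pair $(u,c)$ produces $V'=Y\oplus Z$ precisely when $\cO u$ is isotropic with $V\red\cO u\cong Z$, and $Y(r+p,(x\bar x)^pc)\cong Y$. There are $n_{(p)}(V,Z)\,|\Aut(p)|$ such $u$. Every $\tilde c$ with $Y(r+p,\tilde c)\cong Y$ has valuation at least $L\geq2p+5e$. So the admissible $c$ are in bijection with the pairs that produce $V'$ from $Z$. Comparing the two counts \eqref{pairs}, we obtain
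\begin{equation*}
n_{(r)}(V',V)\,|\Aut V|=n_{(p)}(V,Z)\,|\Aut(p)|\;n_{(r+p)}(V',Z)\,|\Aut Z| .
\end{equation*}
In view of Eq.~\eqref{ext}, this is Eq.~\eqref{two-rows}.

\end{document}
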